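\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\An}{\mathfrak{A}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\jump}{jump}
\DeclareMathOperator{\wt}{wt}

\title{Self-extensions for symmetric and alternating groups\\ in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the case of characteristic two, which is excluded from the Kleshchev--Martin conjecture. Here a simple module for the symmetric group has a non-split self-extension whenever it stays simple on the alternating group. We prove that, as $n\to\infty$, almost every simple module for $\Sn_n$ has this self-extension and no other. It follows that almost every simple module for $\An_n$ has no non-split self-extension. Both results come from an explicit criterion on the labelling partition.
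\end{abstract}

\tableofcontents

\section{Introduction}

In the late 1980s Kleshchev and Martin conjectured that $\Ext^1_{\Sn_n}(D,D)=0$ for every simple module $D$ of the symmetric group over a field of characteristic $p\neq 2$. Kleshchev and Sheth \cite{KS} proved this for partitions with fewer than $p$ parts. Geranios, Kleshchev and Morotti \cite{GKM} proved it for at most $p+2$ parts, for RoCK blocks, and for blocks of small weight. The full conjecture was recently proved by Boehmler and Marczinzik \cite{BM}. Brundan, Savage and Webster \cite{BSW} extended their argument to cyclotomic quiver Hecke algebras of type $A^{(1)}_{e-1}$ with $e\geq 3$ and multiplicity-free highest weight.

These results leave the prime $2$ open. From now on $\kk$ is an algebraically closed field of characteristic $2$. Every simple $\kk\Sn_n$-module $D$ with $n\geq2$ has the self-extension
\begin{equation}\label{eq_sign}
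0\longrightarrow D\longrightarrow D\otimes \kk[\Sn_n/\An_n]\longrightarrow D\longrightarrow 0,
\end{equation}
which is non-split exactly when $D$ stays simple on $\An_n$. The partitions for which this happens were found by Benson \cite{Ben}. The question in characteristic $2$ is therefore whether there are other self-extensions, and a closely related question is whether simple $\kk\An_n$-modules have any. Sometimes they do: the quiver of the principal block of $\kk\An_7$ has a loop \cite{Erd}. We show that such examples are rare.

In more detail, let $D^\lambda$ be the simple module labelled by a partition $\lambda$ of $n$ into distinct parts. We prove that
\begin{equation}\label{eq_main}
\dim\Ext^1_{\Sn_n}(D^\lambda,D^\lambda)=1
\qquad\text{and}\qquad
\Ext^1_{\An_n}(D^\lambda,D^\lambda)=0
\end{equation}
for all $\lambda$ outside a set of proportion $O\big((\log n)^{16}/\sqrt n\big)$; see Theorem~\ref{thm_density}. So the statement of Kleshchev and Martin holds in characteristic $2$ for almost all simple modules, once $\Sn_n$ is replaced by $\An_n$. The proof goes through a criterion that can be checked on any given partition, Theorem~\ref{thm_criterion}. For instance, the first equality in \eqref{eq_main} holds whenever three consecutive parts of $\lambda$ are even and no two parts differ by exactly $2$. We do not know of an earlier result that determines these groups for a positive proportion of the simple modules. Our result is not a classification: we do not compute the groups for the partitions that fail the criterion.

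Our starting point is shared with the work in odd characteristic. As in \cite{GKM}, we move a self-extension to the ends of crystal strings. As in \cite{BM,BSW}, we record how symmetric polynomials in the Jucys--Murphy elements act on it. The argument of \cite{BM,BSW} ends by showing that a certain reflection changes this action, a step that is not available for $e=2$. Indeed, in characteristic $2$ the rational functions governing the change are squares, and so are constant to first order.

We put this degeneracy to use. A self-extension of $D^\lambda$ is determined by one label for each ladder of $\lambda$. Working over the affine quiver Hecke algebra, where one can restrict and induce on both sides, we show that the crystal operators merely move these labels from one ladder to another, and force two labels to agree whenever there is a tie. The crystal data that control this, in particular the function $\jump_i$, are taken from Lauda and Vazirani \cite{LV}. The labels are transported much like the balls in the box--ball system of \cite{TS}. Three consecutive even parts form a soliton, which we send through the diagram in both directions to compare the labels.

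The paper is organized as follows. Section~\ref{sec_R} fixes notation, and Section~\ref{sec_crystal} collects the facts we need about crystals. Section~\ref{sec_functors} lifts the crystal operators to self-extensions. Section~\ref{sec_labels} studies the labels, and Section~\ref{sec_count} contains the estimates for random partitions. The main theorems are proved in Section~\ref{sec_main}.

\subsection{The quiver Hecke algebras}\label{sec_R}

Let $I=\mathbb Z/2$. We call its elements \emph{colours}, and $j$ always denotes the colour different from $i$. For $\nu=\nu_0\alpha_0+\nu_1\alpha_1$ with $\nu_0+\nu_1=n$, the algebra $R(\nu)$ of \cite{KL1,KL2,Rou} has generators $x_1,\dots,x_n$, $\psi_1,\dots,\psi_{n-1}$ and orthogonal idempotents $1_\ii$ with sum $1$. Here $\ii=i_1\dots i_n$ runs over the words with $\nu_0$ zeros and $\nu_1$ ones. The $x_k$ commute with each other and with the $1_\ii$, and $\psi_k\psi_l=\psi_l\psi_k$ for $|k-l|>1$. The remaining relations are $\psi_k1_\ii=1_{s_k\ii}\psi_k$ and
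\begin{align*}
(\psi_kx_l+x_{s_k(l)}\psi_k)1_\ii&=\begin{cases}1_\ii& \text{if } i_k=i_{k+1}\text{ and } l\in\{k,k+1\},\\0&\text{otherwise,}\end{cases}\\
\psi_k^21_\ii&=\begin{cases}(x_k^2+x_{k+1}^2)1_\ii& \text{if } i_k\neq i_{k+1},\\0&\text{otherwise,}\end{cases}\\
(\psi_k\psi_{k+1}\psi_k+\psi_{k+1}\psi_k\psi_{k+1})1_\ii&=\begin{cases}(x_k+x_{k+2})1_\ii& \text{if } i_k=i_{k+2}\neq i_{k+1},\\0&\text{otherwise.}\end{cases}
\end{align*}
The coefficients of the polynomials
\[
\zeta_i(u)=\sum_\ii\ \prod_{k:\ i_k=i}(u+x_k)\,1_\ii
\]
are central. Reversing the order of the strands defines an involution of $R(\nu)$. We call the image of a notion or statement under this involution its \emph{mirror}, and mark mirror notions with $\vee$.

We ignore gradings. Unless stated otherwise, modules are finite dimensional and the $x_k$ act nilpotently. A \emph{word of $M$} is a word $\ii$ with $1_\ii M\neq0$. We write $M\circ N$ for the module induced from $M\boxtimes N$. Its words are the shuffles of words of $M$ and $N$, and its restrictions have Mackey filtrations \cite[\S2.6]{KL1}.

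Let $R^{\Lambda_0}(\nu)$ be the quotient of $R(\nu)$ by the elements $x_11_\ii$ with $i_1=0$ and $1_\ii$ with $i_1=1$. By \cite{BK}, the non-zero algebras $R^{\Lambda_0}(\nu)$ with $\nu_0+\nu_1=n$ are the blocks of $\kk\Sn_n$, compatibly with the inclusions $\Sn_{n-1}\subset\Sn_n$. The words of a Specht module $S^\lambda$ are the residue sequences of the standard tableaux of shape $\lambda$.

\section{Reminders on crystals}\label{sec_crystal}

\subsection{Simple modules}

Let $L$ be a simple $R(\nu)$-module. Let $r=\eps_i(L)$ be the largest number such that some word of $L$ ends in $i^r$. The algebra $R(r\alpha_i)$ is a matrix algebra over the symmetric polynomials in $r$ variables, and has a unique simple module $L(i^r)$. By \cite[\S3.2]{KL1} and \cite{KL2},
\[
\Res_{\nu-r\alpha_i,r\alpha_i}L\cong \ee_iL\boxtimes L(i^r),
\]
where $\ee_iL$ is simple and $\eps_i(\ee_iL)=0$. Moreover $L$ is the head of $\ee_iL\circ L(i^r)$ and occurs in it once. In terms of the crystal operators $\tilde e_i,\tilde f_i$, we have $\ee_iL=\tilde e_i^{\,r}L$.

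Put $\wt_i(L)=2\nu_j-2\nu_i$. We use the following results of \cite[Propositions 6.2, 6.6, 6.7 and 7.2]{LV}. First,
\begin{equation}\label{eq_eps}
\eps_i(L)=\eps_i(\ee_j^\vee L),\qquad
\eps_i(L)=\max\{\eps_i(\ee_i^\vee L),\ \eps_i^\vee(L)-\wt_i(\ee_i^\vee L)\}.
\end{equation}
Second, the largest $J\geq 0$ with $\eps_i^\vee(\tilde f_i^JL)=\eps_i^\vee(L)$ is
\begin{equation}\label{eq_jump}
\jump_i(L)=\eps_i(L)+\eps_i^\vee(L)+\wt_i(L).
\end{equation}

\subsection{Strings and ladders}

Fix an alternating sequence of colours $i_1,i_2,\dots$, and put
\[
L_1=L,\qquad d_m=\eps^\vee_{i_m}(L_m),\qquad L_{m+1}=\ee^\vee_{i_m}L_m .
\]
The \emph{string} $(d_1,d_2,\dots)$ is eventually zero and determines $L$. It is the lexicographically largest sequence such that $i_1^{d_1}i_2^{d_2}\cdots$ is a word of $L$.

The $m$th \emph{ladder} of a partition consists of its nodes $(r,s)$ with $r+s-1=m$. These nodes have residue $m-1$. The next lemma is well known in other forms; compare \cite[\S6]{LLT}.

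\begin{lem}\label{lem_ladder}
The string of $D^\lambda$ with $i_1=0$ is the sequence of sizes of the ladders of $\lambda$.
\end{lem}

\begin{proof}
Write the residue sequence of a standard $\lambda$-tableau as $0^{a_1}1^{a_2}0^{a_3}\cdots$. Adjacent nodes have different residues, so a node in the $m$th block lies in one of the first $m$ ladders. Thus the partial sums of $(a_m)$ are at most those of the ladder sizes. Equality is attained by filling the ladders in order. It remains to see that the resulting word does not occur in $S^\mu$ when $\mu\rhd\lambda$ has distinct parts, since the other composition factors of $S^\lambda$ are such $D^\mu$ \cite{Jam}.

For a partition $\lambda$ with distinct parts, the number of nodes beyond the $m$th ladder is
\[
\max_k\sum_{r\leq k}\big(\lambda_r-\max\{m+1-r,0\}\big).
\]
This is weakly increasing in the dominance order. If the word occurred in $S^\mu$, then $\lambda$ and $\mu$ would therefore have the same ladder sizes, which forces $\mu=\lambda$.
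\end{proof}

\subsection{Diagrams and their walks}

A \emph{diagram} is a partition $\kappa=(\kappa_1\geq\dots\geq\kappa_\ell\geq 1)$ whose columns are coloured alternately. We include infinitely many empty columns on the right. An \emph{$i$-column} is a column of colour $i$. A simple module \emph{has diagram $\kappa$} if its string, for the colours of the columns, is the sequence of column heights.

If $\lambda$ has $\ell$ distinct parts, its first $\ell$ ladders have sizes $1,\dots,\ell$. The ladders from the $\ell$th on are the columns of the diagram $\kappa(\lambda)$ with rows
\[
\kappa_r=\lambda_r-\ell+r,
\]
whose first column has colour $\ell-1$. So $(D^\lambda)_\ell$ has diagram $\kappa(\lambda)$. Up to exchanging the two colours, every non-empty diagram arises in this way. Hence every diagram belongs to a simple module $L$, and
\begin{equation}\label{eq_othercolour}
\eps_i^\vee(L)=0\quad\text{if the first column has colour $j$.}
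\end{equation}

Let $c_r$ be the colour of the last box in row $r$. For $\kappa(\lambda)$ we have $c_r\equiv\lambda_r-r$. To any word $c=c_1\dots c_\ell$ we attach the walk
\[
h_i(q)=\#\{r\leq q\mid c_r=i\}-\#\{r\leq q\mid c_r=j\}\qquad(0\leq q\leq\ell).
\]
A position $q$ is \emph{$i$-visible} if $h_i(q)\geq h_i(q')$ for all $q'\leq q$. Row $r$ is an \emph{$i$-record} if $h_i(r)>h_i(q)$ for all $q<r$. It is \emph{$i$-free} if $h_i(r-1)>h_i(q)$ for all $q\geq r$.

Equivalently, match each letter $j$ with a later letter $i$ in the manner of brackets. The unmatched letters read $i^aj^b$. The unmatched letters $i$ are the $i$-records, and the unmatched letters $j$ are the $i$-free rows. Let $F_i(c)$ be obtained by changing all unmatched letters $j$ to $i$. This does not alter the matching, and the last position of $F_i(c)$ is $i$-visible.

\section{Functors on self-extensions}\label{sec_functors}

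Let $A=\kk[t]/(t^2)$. A \emph{deformation} of a simple module $L$ is an $A\otimes R(\nu)$-module $E$ which is free over $A$ and has $E/tE\cong L$. Deformations up to isomorphism correspond to the elements of $\Ext^1(L,L)$, and the \emph{trivial} deformation $A\otimes L$ corresponds to $0$. Since $\End(L)=\kk$, we have $\End_{A\otimes R(\nu)}(E)=A$. A map between deformations of simple modules which is non-zero modulo $t$ is an isomorphism. Tensor products and induction products of deformations are taken over $A$.

\subsection{Restriction}

Let $r=\eps_i(L)$. Since $R(r\alpha_i)$ is a matrix algebra over its centre,
\[
\Res_{\nu-r\alpha_i,r\alpha_i}E\cong \ee_iE\boxtimes L_i(\chi_i).
\]
Here $\ee_iE$ is a deformation of $\ee_iL$. The module $L_i(\chi_i)$ is the deformation of $L(i^r)$ on which $\prod_k(u+x_k)$ acts as a certain polynomial $\chi_i=\chi_i(E)\in A[u]$. Write
\[
\chi_i(E)=u^r\big(1+t\,y_i(E)\big),\qquad y_i(E)\in \kk u^{-1}+\dots+\kk u^{-r}.
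\]
On $L_i(\chi_i)$, each $x_k$ satisfies $\chi_i$ and no other monic polynomial of degree $r$. The module $E$ is a quotient of $\ee_iE\circ L_i(\chi_i)$, because the image of the natural map is non-zero modulo $t$.

\begin{lem}\label{lem_res}
\hfill
\begin{enumerate}[i)]
\item The element $\chi_i(x_n)$ annihilates $1_\ii E$ whenever $i_n=i$.
\item If $\ee_iE$ is trivial and $y_i(E)=0$, then $E$ is trivial.
\end{enumerate}
\end{lem}

\begin{proof}
No word of $\ee_iE$ ends in $i$. So the Mackey filtration of $\Res_{\nu-\alpha_i,\alpha_i}(\ee_iE\circ L_i(\chi_i))$ has a single term, on which $x_n$ acts through $L_i(\chi_i)$. This proves i).

In ii), $E$ is a quotient of $A\otimes(\ee_iL\circ L(i^r))$. The image of $1\otimes(\ee_iL\circ L(i^r))$ maps onto $L$ and has $L$ as a composition factor only once. It is therefore a complement to $tE$.
\end{proof}

\subsection{Modules with jump zero}

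The following lemma is the source of all our constraints. Its proof compares the intertwiners of \cite{KKK} with a map used in \cite[\S4]{KK}. Related identities for affinizations appear in \cite{KKOP}, and for bubbles in \cite{BSW}.

\begin{lem}\label{lem_jumpzero}
If $\jump_i(L)=0$, then $y_i(E)=y_i^\vee(E)$.
\end{lem}

\begin{proof}
Let $L_z=A[z]$ be the $R(\alpha_i)$-module on which $x_1$ acts as $z$. The modules $E\circ L_z$ and $L_z\circ E$ are free over $A[z]$. The central polynomials $\zeta_i,\zeta_j$ act on $E$ as elements of $A[u]$, which we denote by the same symbols.

Put $\phi_k1_\ii=(\psi_k(x_k+x_{k+1})+1)1_\ii$ if $i_k=i_{k+1}$, and $\phi_k1_\ii=\psi_k1_\ii$ otherwise. By \cite[\S1.3]{KKK}, the elements $\phi_1\cdots\phi_n$ and $\phi_n\cdots\phi_1$ define $A[z]$-linear homomorphisms
\[
\rho\colon L_z\circ E\to E\circ L_z,\qquad \rho'\colon E\circ L_z\to L_z\circ E,\qquad\text{with}\quad \rho\rho'=\zeta_j(z)^2 .
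\]
The Mackey filtration gives an exact sequence
\[
0\to N\to \Res_{\alpha_i,\nu}(E\circ L_z)\xrightarrow{\ \pi\ } L_z\boxtimes E\to 0,
\qquad N=(\Res_{\alpha_i,\nu-\alpha_i}E)\circ L_z .
\]
On $L_z\boxtimes E$, the composite $\pi\rho$ is multiplication by $\zeta_i(z)$; this is the coefficient of $\psi_1\cdots\psi_n$ in $\phi_1\cdots\phi_n$.

By the mirror of Lemma~\ref{lem_res}, the endomorphism $\chi_i^\vee(x_1)$ of the middle term kills $N$. It therefore induces a homomorphism $P\colon L_z\circ E\to E\circ L_z$ such that $\pi P=\chi_i^\vee(z)$ on $L_z\boxtimes E$. Now $\zeta_i(z)P-\chi_i^\vee(z)\rho$ maps $L_z\boxtimes E$ into $N$. The element $x_1$ acts as $z$ on the source and nilpotently on $N$, while $z$ acts injectively on $N$. Hence $\zeta_i(z)P=\chi_i^\vee(z)\rho$. The mirror argument gives $P'$ with $\zeta_i(z)P'=\chi_i(z)\rho'$. Thus
\[
\zeta_i(z)^2\,PP'=\chi_i(z)\,\chi_i^\vee(z)\,\zeta_j(z)^2 .
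\]

In characteristic $2$ we have $\zeta_i(z)^2=z^{2\nu_i}$ and $\zeta_j(z)^2=z^{2\nu_j}$. By \eqref{eq_jump}, $PP'$ is multiplication by
\[
z^{\jump_i(L)}\big(1+t\,(y_i(E)+y_i^\vee(E))|_{u=z}\big).
\]
This element must lie in $A[z]$, and the lemma follows.
\end{proof}

\subsection{Restricting on both sides}

\begin{lem}\label{lem_both}
Let $k\in I$. Then $\ee_i\ee_k^\vee E\cong\ee_k^\vee\ee_iE$, and the following hold.
\begin{enumerate}[i)]
\item If $\eps_i(\ee_k^\vee L)=\eps_i(L)$, for example if $k\neq i$, then
\[
\eps_k^\vee(\ee_iL)=\eps_k^\vee(L),\qquad y_i(E)=y_i(\ee_k^\vee E),\qquad y_k^\vee(\ee_iE)=y_k^\vee(E).
\]
\item If $k=i$ and $\jump_i(L)=0$, then $y_i^\vee(\ee_iE)=y_i(\ee_i^\vee E)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $r=\eps_i(L)$ and $d=\eps_k^\vee(L)$. Under the hypothesis of i), some word of $L$ consists of $k^d$, a middle part, and $i^r$. The corresponding threefold restriction of $E$ can be computed starting on either side. Comparing the results gives the isomorphism and all the assertions of i).

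Now let $k=i$, and put $r'=\eps_i(\ee_i^\vee L)$ and $d'=\eps_i^\vee(\ee_iL)$. Let $E_0=\ee_i^\vee\ee_iE$, a module over $R(\beta)$ say. If $\beta=0$, then $L=L(i^r)$ and there is nothing to prove. Otherwise every word of $E_0$ begins and ends with $j$. Since $E$ is generated by its restriction to $(d'\alpha_i,\beta,r\alpha_i)$, a word of $E$ has at most $d'+r$ letters before its first $j$ and after its last $j$, taken together. So $d+r'\leq d'+r$, and equality holds by symmetry.

For $a+b=d'+r$, let $E_{a,b}$ be the restriction of $E$ to $(a\alpha_i,\beta,b\alpha_i)$, viewed as an $A\otimes R(\beta)$-module. None of its words begins or ends with $i$. It follows that the maps $E_{a,b}\to E_{a\mp1,b\pm1}$, given by moving one strand of colour $i$ across all the middle strands, are $R(\beta)$-linear. Indeed, the relevant Mackey filtration has only one term.

We have $E=\sum_w\psi_wE_{d',r}$, where $w$ runs over the shuffles of the three blocks and any reduced expression may be used for each $w$. A shuffle that contributes to $E_{d,r'}$ must send the first and last middle strands, and hence all the middle strands, to the middle block. It then has a reduced expression made of the moves just described and crossings of outer strands. So $E_{d,r'}$ is spanned by the images of $A\otimes R(\beta)$-linear maps from $E_{d',r}$. These two modules are direct sums of copies of $\ee_i\ee_i^\vee E$ and of $E_0$ respectively. Some map $E_0\to\ee_i\ee_i^\vee E$ is thus non-zero modulo $t$, and is an isomorphism.

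Computing the action of $\zeta_i(u)$ on $E$ in two ways now gives
\[
y_i(E)+y_i^\vee(\ee_iE)=y_i^\vee(E)+y_i(\ee_i^\vee E).
\]
Together with Lemma~\ref{lem_jumpzero}, this proves ii).
\end{proof}

\subsection{Induction}

\begin{lem}\label{lem_ind}
Let $J=\jump_i(L)$. There is a deformation $E^+$ of $\tilde f_i^JL$ such that $\ee_iE^+\cong\ee_iE$ and $y_i^\vee(E^+)=y_i^\vee(E)$.
\end{lem}

\begin{proof}
Let $a_k=\chi_k^\vee(E)$ for $k\in I$. Let $R^a(\nu)$ be the quotient of $A\otimes R(\nu)$ by the elements $a_{i_1}(x_1)1_\ii$. By the mirror of Lemma~\ref{lem_res}, $E$ is an $R^a(\nu)$-module.

Kang and Kashiwara \cite[Theorem 4.5]{KK} prove that $R^a(\nu+\alpha_i)1_{\nu,\alpha_i}$ is a projective right $R^a(\nu)$-module. Their theorem allows monic polynomials over a graded base ring. We apply it with generic coefficients and then change base to $A$. Let $e$ be a primitive idempotent of $R(J\alpha_i)$, and put
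\[
E^+=R^a(\nu+J\alpha_i)(1_\nu\otimes e)\otimes_{R^a(\nu)}E .
\]
By projectivity, $E^+$ is free over $A$.

Its reduction modulo $t$ is the divided power $F_i^{(J)}L$ for the cyclotomic quotient with $\langle h_k,\Lambda\rangle=\eps_k^\vee(L)$. By \eqref{eq_jump}, $\tilde f_i^JL$ is the end of the $i$-string through $L$ for this quotient. In an $\mathfrak{sl}_2$-categorification the largest non-zero divided power of a simple object is simple \cite[Lemma 5.13]{CR}. So $E^+/tE^+\cong\tilde f_i^JL$.

The module $E^+$ is generated by the image of $\ee_iE$. This image lies in the restriction $\ee_iE^+\boxtimes L_i(\chi_i(E^+))$, so some map $\ee_iE\to\ee_iE^+$ is non-zero modulo $t$. Finally, $\chi_i^\vee(E^+)$ has the same degree as $a_i$, and $a_i(x_1)$ kills $L_i(\chi_i^\vee(E^+))$. Hence the two polynomials are equal.
\end{proof}

\section{Understanding the labels of a self-extension}\label{sec_labels}

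For a deformation $E$ of $L$, put
\[
E_1=E,\qquad E_{m+1}=\ee^\vee_{i_m}E_m,\qquad X_m=y^\vee_{i_m}(E_m).
\]
We call $X_m$ the $m$th \emph{label} of $E$. It lies in $\kk u^{-1}+\dots+\kk u^{-d_m}$. By the mirror of Lemma~\ref{lem_res},
\begin{equation}\label{eq_trivial}
\text{$E$ is trivial if and only if all its labels are zero.}
\end{equation}
If $L$ has diagram $\kappa$, we write $X_m$ under the $m$th column. A labelled diagram obtained in this way is called \emph{admissible}. Deleting columns on the left preserves admissibility.

\subsection{Three moves}

The \emph{level} of an $i$-column of height $q$ is $h_i(q)$. We call the column \emph{visible} if $q$ is $i$-visible.

\begin{prop}\label{prop_down}
Let $\kappa$ be the labelled diagram of $E$, and let $i\in I$.
\begin{enumerate}[i)]
\item Visible $i$-columns of the same level have the same label.
\item The diagram $\ee_i\kappa$ of $\ee_iE$ is obtained by removing the last box of every $i$-record row.
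\item A column which loses no box keeps its label. If a column shrinks to height $q$, then $q$ is $i$-visible in $\kappa$, and the new label is that of the visible $i$-columns of $\kappa$ of level $h_i(q)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem_both}, $(\ee_iE)_m\cong\ee_iE_m$ for all $m$. Put $r_m=\eps_i(L_m)$ and $y_m=y_i(E_m)$. Let $d'_m$ and $X_m'$ be the string and the labels of $\ee_iE$. We read the columns from right to left, starting among the empty ones, where $r_m$ and $y_m$ vanish.

If column $m$ has colour $j$, then \eqref{eq_eps} and Lemma~\ref{lem_both} give $r_m=r_{m+1}$, $y_m=y_{m+1}$, $d'_m=d_m$ and $X'_m=X_m$.

Suppose column $m$ has colour $i$. Adding up the contributions of the rows gives
\[
d_m-\wt_i(L_{m+1})=d_m-2d_{m+1}+2d_{m+2}-\cdots=h_i(d_m).
\]
By \eqref{eq_eps} and \eqref{eq_jump},
\[
r_m=\max\{r_{m+1},h_i(d_m)\},\qquad \jump_i(L_m)=r_m-h_i(d_m).
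\]
Comparing weights gives $d'_m=d_m-(r_m-r_{m+1})$. Lemmas~\ref{lem_jumpzero} and~\ref{lem_both} now yield
\begin{align*}
h_i(d_m)\leq r_{m+1}&\quad\Longrightarrow\quad y_m=y_{m+1}\ \text{ and }\ X'_m=X_m,\\
h_i(d_m)\geq r_{m+1}&\quad\Longrightarrow\quad y_m=X_m\ \text{ and }\ X'_m=y_{m+1}.
\end{align*}

Between positions $d_{m+1}$ and $d_m$, the walk $h_i$ rises if column $m$ has colour $i$ and falls otherwise. So $r_m=\max_{q\leq d_m}h_i(q)$, which proves ii). An $i$-column is visible exactly when the second implication applies. By descending induction on $m$, there is a visible $i$-column of level $r_m$ with index at least $m$, and every such column has label $y_m$. This proves i) and iii).
\end{proof}

\begin{prop}\label{prop_up}
Let $\kappa$ be an admissible labelled diagram with $\ell\geq1$ rows.
\begin{enumerate}[i)]
\item Suppose the first column has colour $i$. Let $\kappa^+$ be obtained by adding a box to every $i$-free row, so that its word is $F_i(c)$. Then $\kappa^+$ has an admissible labelling with $\ee_i\kappa^+=\ee_i\kappa$. The first column and all $j$-columns keep their labels.
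\item Suppose the first column has colour $j$. Then an $i$-column of height $\ell+\max h_i-h_i(\ell)$ can be attached on the left, with a label that makes the result admissible.
\end{enumerate}
\end{prop}

\begin{proof}
In i), the previous proof shows that $J=\jump_i(L)=\max h_i-h_i(\ell)$. This is the number of $i$-free rows. If row $r$ is $i$-free and $\kappa_{r-1}=\kappa_r$, then row $r-1$ is $i$-free as well, so $\kappa^+$ is a diagram. Its $i$-records are the $i$-records and the $i$-free rows of $\kappa$. By Proposition~\ref{prop_down} it is the diagram of $\tilde f_i^JL$. Now apply Lemma~\ref{lem_ind}. The labels of the $j$-columns are unchanged because $\ee_i$ does not affect them.

In ii), we have $\eps_i^\vee(L)=0$ by \eqref{eq_othercolour}. Also $\eps_i(L)=\max h_i$ and $\wt_i(L)=\ell-h_i(\ell)$. So the stated height is $\jump_i(L)$, and we apply the mirror of Lemma~\ref{lem_ind}.
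\end{proof}

On simple modules, the move ii) followed by $\ee_i$ is Saito's crystal reflection \cite{Sai}. We use it to keep the lower rows from disappearing.

Call a position $q\geq1$ \emph{wide} if at least two columns have height $q$. Both colours then occur at this height. For $\kappa(\lambda)$ and $q<\ell$, being wide means $\lambda_q-\lambda_{q+1}\geq3$.

\begin{lem}\label{lem_wide}
Let $1\leq q<\ell$. Then $q$ is wide in $\kappa$ if and only if it is wide in $\ee_i\kappa$. In that case, for each colour, the set of labels of the columns of height $q$ and that colour is the same in both diagrams. The same holds with $\kappa^+$ in place of $\ee_i\kappa$.
\end{lem}

\begin{proof}
Put $g=\kappa_q-\kappa_{q+1}$. If row $q$ is an $i$-record and row $q+1$ is not, then $c_q\neq c_{q+1}$, so $g$ is odd and drops by one. If row $q+1$ is an $i$-record and row $q$ is not, then $c_q=c_{q+1}$, so $g$ is even and grows by one. Thus $\lfloor g/2\rfloor$ is unchanged.

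The $j$-columns do not change. If $q$ is not $i$-visible, no column shrinks from or to height $q$. If $q$ is $i$-visible and wide, then by Proposition~\ref{prop_down} all $i$-columns of height $q$, in either diagram, carry the label of the level $h_i(q)$. The last assertion follows from $\ee_i\kappa^+=\ee_i\kappa$.
\end{proof}

\subsection{Odd columns}

Call a column \emph{even} if its colour is congruent to its height, and \emph{odd} otherwise. The first column of $\kappa(\lambda)$ is odd.

\begin{prop}\label{prop_odd}
Let $E$ be a self-extension of $D^\lambda$ over $\kk\Sn_n$, where $\lambda$ has $\ell$ parts. Then $X_1=\dots=X_\ell=0$. If $q=\ell$, or if $q$ is wide, then all odd columns of $\kappa(\lambda)$ of height $q$ have label $0$.
\end{prop}

\begin{proof}
For $m\leq\ell$, the first $m$ ladders form a staircase. The corresponding block has defect zero, so its nilpotent central elements vanish. Applied to the coefficients of $\zeta_0$ and $\zeta_1$, this shows that the labels of each colour among $X_1,\dots,X_m$ have sum zero. The first assertion follows.

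For the second we use induction on $n$. Take $i=c_1$, so that $\eps_i(D^\lambda)>0$. Then $\ee_iE$ is a self-extension of some $D^\mu$ with $|\mu|<n$. The ladders of $\mu$ are no larger than those of $\lambda$, so $\mu$ has at most $\ell$ parts. By Lemma~\ref{lem_both}, the labelled columns of $\ee_i\kappa(\lambda)$ are among those of $\kappa(\mu)$. If $q<\ell$, the claim follows from Lemma~\ref{lem_wide} and induction.

Let $q=\ell$. If $i\equiv\ell-1$ and $\ell$ is $i$-visible, then all odd columns of height $\ell$ have the label $X_\ell=0$ of the first column, by Proposition~\ref{prop_down}. Otherwise they keep their heights and labels in $\ee_i\kappa(\lambda)$. Then $\mu$ has $\ell$ parts and induction applies.
\end{proof}

\subsection{Even columns}

We say that a diagram has a \emph{zigzag at $s$} if $c_r\equiv r$ for $r=s,s+1,s+2$. For $\kappa(\lambda)$ this means that $\lambda_s,\lambda_{s+1},\lambda_{s+2}$ are even. There are then even columns of heights $s$ and $s+1$.

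\begin{prop}\label{prop_even}
Let $\kappa$ be an admissible labelled diagram with a zigzag. There is $a\in\kk$ such that, for every wide position $q$, all even columns of height $q$ have label $qau^{-1}$.
\end{prop}

\begin{proof}
Let the zigzag be at $p$. Choose even columns of heights $p$ and $p+1$, and call their labels $\omega_p$ and $\omega_{p+1}$. Extend this notation by $\omega_{q+2}=\omega_q$. We show that all even columns of a wide height $q$ have label $\omega_q$, that $\omega_0=0$, and that $\omega_1\in\kk u^{-1}$.

\medskip\noindent\emph{Positions $q\geq p$.}
Let $\ell$ be the number of rows of $\kappa$. Attach columns on the left by Proposition~\ref{prop_up}~ii). Of any two successive new columns, at least one increases the number of rows, since $\max h_i>h_i(\ell)$ when $c_\ell\neq i$. We may therefore arrange that row $\ell+3$ has more than $\ell$ boxes. Now apply $\ee_{c_1}$ repeatedly, at most $\ell$ times, where $c_1$ is the current colour of the first row. The first $\ell+3$ rows stay non-empty, so Lemma~\ref{lem_wide} applies throughout to all $q\leq\ell$.

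Suppose the current diagram has a zigzag at $s\leq\ell$, with even columns of heights $s$ and $s+1$ labelled $\omega_s$ and $\omega_{s+1}$. We apply $\ee_i$.
\begin{itemize}
\item If $i\equiv s+1$, or if $s$ is not $i$-visible, then none of the rows $s,s+1,s+2$ is an $i$-record. The zigzag and the two labels stay where they are.
\item If $i\equiv s$ and $s$ is $i$-visible, then all even columns of height $s$ have label $\omega_s$. Position $s+2$ is $i$-visible, of the same level as $s$. Rows $s+1$ and $s+2$ are not $i$-records. Row $s+3$ either has colour $j$ or is an $i$-record, so it has colour $j$ after the move. The new diagram thus has a zigzag at $s+1$. Its even columns of height $s+2$ have label $\omega_s=\omega_{s+2}$, and those of height $s+1$ are unchanged.
\end{itemize}
After $k$ moves the first $k+1$ rows have the same colour, by induction on $k$. So the zigzag reaches $\ell+1$ within $\ell$ moves, and the second case occurs for each $s$ with $p\leq s\leq\ell$. Lemma~\ref{lem_wide} gives the claim for these positions.

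\medskip\noindent\emph{Positions $q<p$.}
Start again from $\kappa$, with $s=p$. Suppose that $c_s\equiv s$ and $c_{s+1}\equiv s+1$, and that there are even columns of heights $s$ and $s+1$ labelled $\omega_s$ and $\omega_{s+1}$. Delete all columns to the left of the latter. Apply Proposition~\ref{prop_up}~i) with $i\equiv s+1$.

Row $s$ is not $i$-free. If $s\geq2$, row $s-1$ either has colour $i$ or is $i$-free, so it has colour $i$ in $\kappa^+$. Hence $\kappa^+$ has even columns of height $s-1$; for $s=1$ these are empty columns. They are visible and have the same level as the first column, so all of them have label $\omega_{s+1}=\omega_{s-1}$. The even columns of height $s$ are unchanged. We may therefore repeat the step with $s-1$ in place of $s$, down to $s=1$.

Lemma~\ref{lem_wide} gives the claim for $q<p$. We have also found that $\omega_1$ labels a column of height $1$ and $\omega_0$ labels an empty column. So $\omega_1=au^{-1}$ and $\omega_0=0$.
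\end{proof}

\subsection{Positions with a single column}

It remains to treat the positions $p<\ell$ with $\kappa_p-\kappa_{p+1}=1$. At such a position $c_p\neq c_{p+1}$. We carry the label of its column to smaller heights.

\begin{defn}\label{def_trail}
Let $c$ be a word with $c_p=i$ and $c_{p+1}=j$. Let $v$ be the length of the maximal run of letters $j$ starting at $p+1$. Let $c'$ consist of the first $p$ letters of $F_j(c_1\dots c_{p+v})$. If $p$ is $i$-visible for $c'$, we stop. Otherwise let $p'$ be the last $i$-free position of $c'$, and repeat the procedure for the word $F_i(c')$ and the position $p'$. The resulting sequence $p=p_0,\ p_1,\ p_2,\dots$ is the \emph{trail} of $p$.
\end{defn}

The procedure is well defined. The letter $c_p$ is matched for the colour $j$, so $c'_p=i$. In $c'$, position $p'-1$ is the last one at which $h_i$ exceeds $h_i(p)$. So $h_i(p')=h_i(p)$ and $p'<p$, and $F_i(c')$ has the letters $i,j$ at $p',p'+1$.

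Since $p+v$ is $j$-visible in $F_j(c_1\dots c_{p+v})$, the walk of $c'$ satisfies
\begin{equation}\label{eq_range}
h_i(q)\geq h_i(p)-v\qquad(0\leq q\leq p).
\end{equation}
It follows that $v$ does not increase from one step to the next. It also follows that, if the procedure stops, the walk of $c'$ stays in an interval of length $v$.

\begin{prop}\label{prop_trail}
Let $\kappa$ be an admissible labelled diagram in which every column of wide height has label $0$. Suppose that $p<\ell$ and $\kappa_p-\kappa_{p+1}=1$. If the trail of $p$ contains a wide position, then the column of height $p$ has label $0$.
\end{prop}

\begin{proof}
The column has colour $i=c_p$. Call its label $X$. We perform one step of Definition~\ref{def_trail} on diagrams.

The last box of row $p+v$ lies in a $j$-column of height $p+v$. Delete everything to its left and apply Proposition~\ref{prop_up}~i) for the colour $j$. This does not affect the $i$-columns. Next delete everything to the left of our column. The word is now $c'$. Apply Proposition~\ref{prop_up}~i) for the colour $i$.

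In the result, the first column has height $p$, has label $X$ and is visible. There are $i$-columns of height $p'$, and they are visible of the same level. By Proposition~\ref{prop_down} they have label $X$. By Lemma~\ref{lem_wide}, each position below $p$ that was wide is still wide and still has only zero labels. So $X=0$ if $p'$ is wide in $\kappa$. Otherwise we repeat the step with an $i$-column of height $p'$.
\end{proof}

\section{Typical partitions}\label{sec_count}

\begin{defn}
A partition $\lambda=(\lambda_1>\dots>\lambda_\ell>0)$, with word $c_r=\lambda_r-r\bmod 2$, is \emph{anchored} if the following hold.
\begin{enumerate}[(A1)]
\item Three consecutive parts of $\lambda$ are even.
\item Whenever $p<\ell$ and $\lambda_p-\lambda_{p+1}=2$, the trail of $p$ contains some $q$ with $\lambda_q-\lambda_{q+1}\geq3$.
\end{enumerate}
\end{defn}

\begin{example}
Let $\lambda=(21,16,12,8,5,3)$, so $c=001001$. Only $p=5$ has to be checked. Here $v=1$, $F_1(c)=101101$ and $c'=10110$. The last $0$-free position of $c'$ is $3$, and $\lambda_3-\lambda_4=4$. So $\lambda$ is anchored.
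\end{example}

\begin{prop}\label{prop_count}
Among the partitions of $n$ into distinct parts, all but a proportion $O\big((\log n)^{16}/\sqrt n\big)$ are anchored and satisfy $\lambda_1-\lambda_2\geq3$.
\end{prop}

\begin{proof}
Let $n$ be large. Put $T=\lceil(\log n)^2\rceil$, $K=T^4$ and $\gamma=\pi/\sqrt{12}$. By \cite{Hua}, the number of partitions of $n$ into distinct parts is
\begin{equation}\label{eq_Q}
Q(n)=\frac{e^{2\gamma\sqrt n}}{4\cdot3^{1/4}\,n^{3/4}}\big(1+O(n^{-1/2})\big).
\end{equation}

\medskip\noindent\emph{The first $K$ rows.}
At most $(n+1)^K$ partitions of any given number $n'\leq n$ have at most $K$ parts. Let $q\leq K$. Adding $2$ to each of the first $q$ parts is an injection from the partitions of $n-2q$ into more than $K$ distinct parts to the partitions of $n$ into more than $K$ distinct parts with $\lambda_q-\lambda_{q+1}\geq3$. By \eqref{eq_Q}, its image has proportion $1-O(q/\sqrt n)$. Hence, outside a proportion $O(K^2/\sqrt n)$,
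\begin{equation}\label{eq_top}
\ell>K\qquad\text{and}\qquad\lambda_q-\lambda_{q+1}\geq3\quad\text{for all }q\leq K .
\end{equation}

\medskip\noindent\emph{Four events.}
Call a word of length $K$ \emph{flat} if its walk stays in an interval of length $T$. Call two words \emph{adjacent} if they have the same image under $F_0$ or under $F_1$. Consider the following events.
\begin{enumerate}[(E1)]
\item Condition (A1) fails.
\item The word $c$ has a constant run of length greater than $T$.
\item The word $c_1\dots c_K$ is joined to a flat word by a chain of at most $2T$ adjacencies.
\item Some trail contains positions $p_1,\dots,p_T$, and none of these is wide.
\end{enumerate}
We claim that \eqref{eq_top} and the absence of these events imply (A2). Let $\lambda_p-\lambda_{p+1}=2$. If the trail of $p$ reaches $p_T$, it contains a wide position because (E4) does not occur. Otherwise it stops at some $p_k$ with $k<T$. If $p_k\leq K$, then $p_k$ is wide by \eqref{eq_top}.

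Suppose $p_k>K$. We have $v\leq T$ at every step, since (E2) does not occur. By \eqref{eq_range}, the first $K$ letters of the final word $c'$ form a flat word. Now $F_i$ acts on a prefix of a word by changing the first few of the letters $j$ that are unmatched within that prefix. So it replaces the prefix by an adjacent word. We have applied $2k+1\leq 2T$ such operators, so (E3) occurs. This contradiction proves the claim.

\medskip\noindent\emph{Their probabilities.}
We use the conditioning device of \cite{Fri}. Put $x=e^{-\gamma/\sqrt n}$. Give each partition into distinct parts, of any size, a probability proportional to $x^{|\lambda|}$. We have
\[
\sum_{k\geq1}\log(1+x^k)\leq\int_0^\infty\log(1+x^s)\,ds=\gamma\sqrt n .
\]
So by \eqref{eq_Q}, $|\lambda|=n$ has probability at least $Q(n)e^{-2\gamma\sqrt n}\geq1/n$. It therefore suffices to show that each event has probability $O(n^{-2})$, conditionally on each value of $\ell$ with $K<\ell\leq\sqrt{2n}$.

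Given $\ell$, put $g_q=\lambda_q-\lambda_{q+1}-1$ for $q\leq\ell$, where $\lambda_{\ell+1}=0$. Since $|\lambda|=\binom{\ell+1}{2}+\sum_q qg_q$, the $g_q$ are independent geometric variables with ratios $x^q\geq\theta:=e^{-\gamma\sqrt2}$. The parity of $g_q$ is independent of $\lfloor g_q/2\rfloor$. Each parity has probability at least $\theta/2$, and $g_q\geq2$ has probability at least $\theta^2$. The parities determine $c$, and $c_q=c_{q+1}$ exactly when $g_q$ is even.

Revealing the parts from the smallest upwards shows that (E1) has probability at most $(1-\theta^3/8)^{\lfloor K/3\rfloor}$. The event (E2) has probability at most $\ell(1-\theta/2)^T$. The trails depend only on $c$, so (E4) has probability at most $\ell(1-\theta^2)^T$.

For (E3), cut a uniformly random word of length $K$ into blocks of length $B=4(T+1)^2$. The walk moves by at most $T$ across a given block with probability at most $(T+1)/\sqrt B=1/2$. So the proportion of flat words is at most $2^{-\lfloor K/B\rfloor}$. A word is adjacent to at most $2K+2$ words, itself included. Hence the proportion of words described in (E3) is at most
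\[
(2K+2)^{2T}\,2^{-\lfloor K/B\rfloor}\leq 2^{-T^2/5}.
\]
This set of words is stable under exchanging the colours, so (E3) depends only on the parities of $g_1,\dots,g_{K-1}$. Each pattern of parities has probability at most $(1+x^K)^{-(K-1)}\leq2\cdot2^{-(K-1)}$. Thus (E3) has probability at most $2\cdot 2^{-T^2/5}$. All four bounds are $O(n^{-2})$.
\end{proof}

\section{Main Theorems}\label{sec_main}

\subsection{Symmetric groups}

\begin{thm}\label{thm_criterion}
If $\lambda$ is an anchored partition of $n$, then $\Ext^1_{\Sn_n}(D^\lambda,D^\lambda)$ is one-dimensional. It is spanned by the class of \eqref{eq_sign}.
\end{thm}

\begin{proof}
For $a\in\kk$, define $\tau_a$ on $A\otimes R(\nu)$ by fixing the $1_\ii$ and the $\psi_k$, and setting
\[
\tau_a(x_k1_\ii)=\begin{cases}x_k1_\ii&\text{if }i_k=0,\\(x_k+at)1_\ii&\text{if }i_k=1.\end{cases}
\]
In characteristic $2$ this preserves the relations of Section~\ref{sec_R}. So $\tau_a$ is an $A$-linear involution, and it descends to $A\otimes R^{\Lambda_0}(\nu)$. Twisting a deformation by $\tau_a$ replaces $\chi_1^\vee(u)$ by $\chi_1^\vee(u+at)$. It therefore adds $d_mau^{-1}$ to the label of each ladder of colour $1$, and leaves the other labels unchanged. The twists of the trivial deformation by the $\tau_a$ form a subspace of $\Ext^1_{\Sn_n}(D^\lambda,D^\lambda)$ of dimension at most one.

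Let $E$ be any self-extension of $D^\lambda$. By (A1), $\kappa(\lambda)$ has a zigzag. By Propositions~\ref{prop_odd} and~\ref{prop_even}, there is $a\in\kk$ such that the $1$-columns of wide odd height have label $au^{-1}$, and all other columns of wide height have label $0$. Twist $E$ by $\tau_a$. Then every column of wide height has label $0$, and so do the first $\ell$ ladders by Proposition~\ref{prop_odd}. Each remaining non-empty column is the only one of some height $p<\ell$, so $\lambda_p-\lambda_{p+1}=2$. It has label $0$ by (A2) and Proposition~\ref{prop_trail}. By \eqref{eq_trivial} the twisted deformation is trivial. Hence the dimension is at most one.

By Benson's theorem \cite{Ben}, if $D^\lambda$ is reducible on $\An_n$, then $\lambda_{2k-1}-\lambda_{2k}\in\{1,2\}$ and $\lambda_{2k-1}+\lambda_{2k}\not\equiv2\pmod4$ for all $k$ with $\lambda_{2k-1}>0$. By (A1), some pair $\lambda_{2k-1},\lambda_{2k}$ consists of even parts, and such a pair cannot satisfy both conditions. So $D^\lambda$ is simple on $\An_n$. By Frobenius reciprocity, the space of homomorphisms from the middle term of \eqref{eq_sign} to $D^\lambda$ is one-dimensional. Hence \eqref{eq_sign} does not split.
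\end{proof}

\subsection{Alternating groups}

\begin{cor}\label{cor_alt}
If $\lambda$ is anchored and $\lambda_1-\lambda_2\geq3$, then $D^\lambda$ is a simple $\kk\An_n$-module and $\Ext^1_{\An_n}(D^\lambda,D^\lambda)=0$.
\end{cor}

\begin{proof}
We have just seen that $D=D^\lambda$ is simple on $\An_n$. The last two ladders of $\lambda$ have size one. For each other ladder choose a primitive idempotent of $R(d_m\alpha_{i_m})$, and let $f\in\kk\Sn_{n-2}$ be the image of their tensor product. Then $fD$ is the simple module with string $(1,1)$, which is one-dimensional. The idempotent $f$ commutes with the group $C$ generated by the transposition $(n-1,n)$. So the trivial module is a direct summand of $D$ as a $\kk C$-module.

Put $M=\End_\kk(D)$ and identify $\Sn_n/\An_n$ with $C$. Since $M^{\An_n}=\kk$, there is an exact sequence
\[
0\to H^1(C,\kk)\to H^1(\Sn_n,M)\to H^1(\An_n,M)^{C}\to H^2(C,\kk)\to H^2(\Sn_n,M).
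\]
The last map is injective: a left inverse is given by restricting to $C$ and projecting to the summand $\End_\kk(fD)$ of $M$. The first two non-zero terms are one-dimensional by Theorem~\ref{thm_criterion}. So $H^1(\An_n,M)^C=0$. A non-zero $\kk C$-module has non-zero fixed points, and hence $H^1(\An_n,M)=0$.
\end{proof}

\begin{thm}\label{thm_density}
Let $\kk$ be an algebraically closed field of characteristic $2$. Each of the following holds for all but a proportion $O\big((\log n)^{16}/\sqrt n\big)$ of the simple modules concerned.
\begin{enumerate}[i)]
\item A simple $\kk\Sn_n$-module $D$ satisfies $\dim\Ext^1_{\Sn_n}(D,D)=1$, and this space is spanned by the class of $D\otimes\kk[\Sn_n/\An_n]$.
\item A simple $\kk\An_n$-module $D$ satisfies $\Ext^1_{\An_n}(D,D)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Part i) follows from Theorem~\ref{thm_criterion} and Proposition~\ref{prop_count}. Since $\Sn_n/\An_n$ has order $2$, each simple $\kk\An_n$-module is a constituent of exactly one $D^\lambda$, and each $D^\lambda$ has at most two constituents. So part ii) follows from Corollary~\ref{cor_alt} and Proposition~\ref{prop_count}.
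\end{proof}

\begin{thebibliography}{KKOP24}

\bibitem[Ben88]{Ben}
D.~Benson.
\newblock Spin modules for symmetric groups.
\newblock {\em J. London Math. Soc. (2)}, 38:250--262, 1988.

\bibitem[BK09]{BK}
J.~Brundan and A.~Kleshchev.
\newblock Blocks of cyclotomic Hecke algebras and Khovanov--Lauda algebras.
\newblock {\em Invent. Math.}, 178:451--484, 2009.

\bibitem[BM26]{BM}
Boehmler and Marczinzik.
\newblock Proof of the Kleshchev--Martin conjecture, posted on Hexagon, December 13, 2026, as reported in \cite{BSW}.

\bibitem[BSW26]{BSW}
J.~Brundan, A.~Savage, and B.~Webster.
\newblock Kleshchev--Martin conjecture for cyclotomic KLR algebras of affine type A.
\newblock arXiv:2612.41395.

\bibitem[CR08]{CR}
J.~Chuang and R.~Rouquier.
\newblock Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification.
\newblock {\em Ann. of Math.}, 167:245--298, 2008.

\bibitem[Erd90]{Erd}
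K.~Erdmann.
\newblock {\em Blocks of tame representation type and related algebras}.
\newblock Lecture Notes in Mathematics 1428. Springer, 1990.

\bibitem[Fri93]{Fri}
B.~Fristedt.
\newblock The structure of random partitions of large integers.
\newblock {\em Trans. Amer. Math. Soc.}, 337:703--735, 1993.

\bibitem[GKM22]{GKM}
H.~Geranios, A.~Kleshchev, and L.~Morotti.
\newblock On self-extensions of irreducible modules over symmetric groups.
\newblock {\em Trans. Amer. Math. Soc.}, 375:2627--2676, 2022.

\bibitem[Hua42]{Hua}
L.-K. Hua.
\newblock On the number of partitions of a number into unequal parts.
\newblock {\em Trans. Amer. Math. Soc.}, 51:194--201, 1942.

\bibitem[Jam78]{Jam}
G.~D. James.
\newblock {\em The representation theory of the symmetric groups}.
\newblock Lecture Notes in Mathematics 682. Springer, 1978.

\bibitem[KK12]{KK}
S.-J. Kang and M.~Kashiwara.
\newblock Categorification of highest weight modules via Khovanov--Lauda--Rouquier algebras.
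\newblock {\em Invent. Math.}, 190:699--742, 2012.

\bibitem[KKK18]{KKK}
S.-J. Kang, M.~Kashiwara, and M.~Kim.
\newblock Symmetric quiver Hecke algebras and R-matrices of quantum affine algebras.
\newblock {\em Invent. Math.}, 211:591--685, 2018.

\bibitem[KKOP24]{KKOP}
M.~Kashiwara, M.~Kim, S.-j. Oh, and E.~Park.
\newblock Affinizations, R-matrices and reflection functors.
\newblock {\em Adv. Math.}, 443, 2024.

\bibitem[KL09]{KL1}
M.~Khovanov and A.~Lauda.
\newblock A diagrammatic approach to categorification of quantum groups I.
\newblock {\em Represent. Theory}, 13:309--347, 2009.

\bibitem[KL11]{KL2}
M.~Khovanov and A.~Lauda.
\newblock A diagrammatic approach to categorification of quantum groups II.
\newblock {\em Trans. Amer. Math. Soc.}, 363:2685--2700, 2011.

\bibitem[KS99]{KS}
A.~Kleshchev and J.~Sheth.
\newblock On extensions of simple modules over symmetric and algebraic groups.
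\newblock {\em J. Algebra}, 221:705--722, 1999.

\bibitem[LLT96]{LLT}
A.~Lascoux, B.~Leclerc, and J.-Y. Thibon.
\newblock Hecke algebras at roots of unity and crystal bases of quantum affine algebras.
\newblock {\em Comm. Math. Phys.}, 181:205--263, 1996.

\bibitem[LV11]{LV}
A.~Lauda and M.~Vazirani.
\newblock Crystals from categorified quantum groups.
\newblock {\em Adv. Math.}, 228:803--861, 2011.

\bibitem[Rou08]{Rou}
R.~Rouquier.
\newblock 2-Kac--Moody algebras, 2008.
\newblock arXiv:0812.5023.

\bibitem[Sai94]{Sai}
Y.~Saito.
\newblock PBW basis of quantized universal enveloping algebras.
\newblock {\em Publ. Res. Inst. Math. Sci.}, 30:209--232, 1994.

\bibitem[TS90]{TS}
D.~Takahashi and J.~Satsuma.
\newblock A soliton cellular automaton.
\newblock {\em J. Phys. Soc. Japan}, 59:3514--3519, 1990.

\end{thebibliography}

\end{document}
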